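\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Moishezon Manifolds and $p$-K\"ahler Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andreatta conjectured that a Moishezon manifold which becomes projective after blowing up smooth centres of dimension less than $p$ is $p$-K\"ahler. We show that this fails in dimension $n$ for every $2 \leq p \leq n-2$, even when the only centre is a smooth rational curve. The examples come from our main technical result, a criterion for a projective bundle over a non-projective variety to become projective after blowing up curves. We also prove a substitute for the conjecture: if the centres have dimension at most $p$, then $p$-K\"ahler implies $(p+1)$-K\"ahler. Together, these results determine all possible sets of K\"ahler degrees when the centres are curves.
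\end{abstract}

\section{Introduction}

A real $(p,p)$-form on a complex manifold is called transverse if it restricts to a positive volume form on every complex $p$-plane in every tangent space. Following Alessandrini and Andreatta \cite{AA}, a compact complex manifold $X$ of dimension $n$ is called $p$-K\"ahler if it carries a closed transverse $(p,p)$-form. Thus $1$-K\"ahler means K\"ahler, $(n-1)$-K\"ahler means balanced in the sense of Michelsohn \cite{Mic}, and every $X$ is $n$-K\"ahler. We note that on a $p$-K\"ahler manifold, no nonzero effective cycle of dimension $p$ is homologous to zero.

Moishezon showed in \cite{Moi} that a manifold bimeromorphic to a projective variety becomes projective after finitely many blow-ups with smooth centres, and that it is K\"ahler only if it is already projective. In 1997, Andreatta proposed that the dimensions of the centres control the other degrees $p$; see Section 3 of \cite{And}.

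\begin{conj}[Andreatta] If a Moishezon manifold $X$ becomes projective after finitely many blow-ups along smooth subvarieties of dimension less than $p$, then $X$ is $p$-K\"ahler.
\end{conj}

The case $p=1$ is classical; see \cite{Miy}. The case $p=n-1$ holds because Alessandrini and Bassanelli proved in \cite{AB3} that every compact manifold bimeromorphic to a K\"ahler manifold is balanced. For general $p$, Proposition 3.4 of \cite{And} gives the conclusion when $X$ has a birational morphism to a projective variety whose exceptional locus has dimension less than $p$. Hironaka's non-projective threefolds, described in Appendix B of \cite{Har}, contain effective curves that are homologous to zero. Multiplying them by $\PP^k$ gives such cycles in dimension $k+1$, but the centres then have dimension $k+1$ as well, so these products are consistent with the conjecture.

We show that the conjecture is false in all the remaining degrees. Our main result is:

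\begin{thm}\label{main} For every $n \geq 4$ there are a smooth complete variety $X$ of dimension $n$ and a smooth rational curve $\sigma \subset X$ such that
\begin{enumerate}
\item the blow-up of $X$ along $\sigma$ is projective, and
\item for every $1 \leq p \leq n-2$, some nonzero effective $p$-cycle on $X$ is homologous to zero.
\end{enumerate}
In particular, $X$ is not $p$-K\"ahler for any $1 \leq p \leq n-2$.
\end{thm}

\begin{cor}\label{answer} Let $1 \leq p \leq n$. Andreatta's conjecture holds in dimension $n$ and degree $p$ if and only if $p \in \{1, n-1, n\}$.
\end{cor}

We obtain $X$ by replacing the product $T \times \PP^k$, where $T$ is a non-projective threefold, with a projective bundle $\PP(\VV)$ over $T$. The preimage of a homologically trivial curve in $T$ is still homologically trivial. However, we can choose $\VV$ so that the tautological class, twisted by a $\QQ$-divisor from $T$, fails to be positive only along one section over one curve of $T$. The failure is small enough that blowing up this section repairs it.

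The conditions needed on $T$ and $\VV$ are collected in $(\dagger)$ at the start of Section 2, where we prove the following:

\begin{thm}\label{tech} Suppose that $T$ and the rank $q$ bundle $\VV$ satisfy $(\dagger)$, and let $X = \PP(\VV)$. Then
\begin{enumerate}
\item $X$ becomes projective after blowing up finitely many disjoint smooth rational curves,
\item for $1 \leq p \leq q$, some nonzero effective $p$-cycle on $X$ is homologous to zero, and
\item $X$ is $p$-K\"ahler for $q < p \leq \dim X$.
\end{enumerate}
\end{thm}

In Section 3 we deduce Theorem \ref{main} by taking $T$ to be a resolution of a nodal hypersurface in $\PP^4$.

Although small centres do not force $X$ to be $p$-K\"ahler, they do restrict the degrees in which it is. Alessandrini and Bassanelli \cite{AB1} raised the question of whether $p$-K\"ahler implies $(p+1)$-K\"ahler. In the range covered by Andreatta's conjecture, it does:

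\begin{thm}\label{mono} Suppose that $X$ is a compact complex manifold of dimension $n > p$, and that $\tilde{X} \to X$ is a proper modification from a K\"ahler manifold which is an isomorphism outside an analytic subset of $X$ of dimension at most $p$. If $X$ is $p$-K\"ahler, then it is $(p+1)$-K\"ahler.
\end{thm}

A second application of Theorem \ref{tech} then gives:

\begin{cor}\label{class} Suppose that a compact complex manifold $X$ of dimension $n \geq 3$ becomes K\"ahler after finitely many blow-ups along points and smooth curves. Then the set of $p \in \{1, \ldots, n\}$ for which $X$ is $p$-K\"ahler is $\{q+1, \ldots, n\}$ for some $0 \leq q \leq n-2$. Every such $q$ occurs for a smooth complete rational variety.
\end{cor}

The proofs of Theorem \ref{mono} and Corollary \ref{class} are in Section 4. All varieties are over $\mathbb{C}$.

\section{Technical Results on Projective Bundles}

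Both of our families of examples fit into one setting. In this section we work under the following hypotheses:

\medskip
\noindent $(\dagger)$ $T$ is a smooth complete variety of dimension $t \geq 3$, and $g: T \to \overline{T}$ is a birational morphism to a projective variety which is an isomorphism away from finitely many points of $\overline{T}$. The reduced fibres over these points are $C_1, \ldots, C_r$ and $P_1, \ldots, P_r$, with $r \geq 1$. Each $C_i$ is a smooth rational curve with normal bundle $\OO(-1)^{\oplus (t-1)}$, and each $P_i$ is a projective space of positive dimension, in which we fix a line $\ell_i$. We are given a vector bundle $\VV$ of rank $q \geq 2$ and a $\QQ$-divisor $N$ on $T$. We assume that:
\begin{enumerate}
\item[(a)] $\sum_i (m_i[C_i] + m_i'[\ell_i]) = 0$ in $H_2(T, \QQ)$ for some positive integers $m_i, m_i'$;
\item[(b)] $\VV|_{C_i} \cong \OO(c_i - 1) \oplus \OO(c_i)^{\oplus (q-1)}$, where $\alpha_i := c_i + N \cdot C_i > 0$;
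\item[(c)] $\VV|_{P_i} \cong \OO(d_i)^{\oplus q}$, where $\beta_i := d_i + N \cdot \ell_i > 0$.
\end{enumerate}

\begin{nota} Let $f: X = \PP(\VV) \to T$ be the bundle of rank one quotients of $\VV$, so that $X$ has dimension $n = t+q-1$. Put
\[ \zeta = c_1(\OO_X(1)) + f^{\star}N. \]
By (c), we have $f^{-1}(P_i) \cong P_i \times \PP^{q-1}$, and $\zeta$ restricts to the ample class of bidegree $(\beta_i, 1)$ on it.

On $R_i = f^{-1}(C_i)$, let $F$ be the class of a fibre and let $\eta = c_1(\OO_X(1))|_{R_i} - c_iF$. By (b), $\eta$ is the tautological class of $R_i \cong \PP(\OO(-1) \oplus \OO^{\oplus (q-1)})$, and
\[ \zeta|_{R_i} = \eta + \alpha_i F. \]
The class $\eta + aF$ is ample for $a>1$. The trivial summands give $q-1$ divisors of class $\eta$, which are projective subbundles of $R_i$. They meet transversally in a section $\sigma_i$ of $R_i \to C_i$, and $\eta \cdot \sigma_i = -1$.
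\end{nota}

We first show that blowing up these sections is enough.

\begin{lem}\label{proj} Under $(\dagger)$, the blow-up $\pi: \tilde{X} \to X$ along $\sigma_1 \cup \cdots \cup \sigma_r$ is a projective variety.
\end{lem}
\begin{proof} Let $E_i$ be the exceptional divisor over $\sigma_i$. Choose a rational number $0 < \lambda < 1$ with $\lambda > 1 - \alpha_i$ for all $i$, and put
\[ L = \pi^{\star}\zeta - \lambda \sum_i E_i. \]
We will show that $L$ is ample on every reduced irreducible component of every fibre of the proper morphism $\tilde{X} \to \overline{T}$. It is then ample over $\overline{T}$, and adding the pullback of a sufficiently ample divisor on $\overline{T}$ makes it ample; see 1.2.16, 1.7.8 and 1.7.10 in \cite{Laz}.

Away from the points $g(C_i)$, the fibre is $\PP^{q-1}$ or $P_i \times \PP^{q-1}$. It misses all the exceptional divisors, and $\zeta$ is ample on it. The fibre over $g(C_i)$ is the union of $E_i$ and the strict transform $\tilde{R}_i$ of $R_i$.

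The normal bundle of $\sigma_i$ in $R_i$ is $\OO(-1)^{\oplus (q-1)}$, because $\eta \cdot \sigma_i = -1$. The normal bundle of $R_i$ in $X$ is pulled back from that of $C_i$ in $T$. An extension of sums of copies of $\OO_{\PP^1}(-1)$ splits, so $\sigma_i$ has normal bundle $\OO(-1)^{\oplus (n-1)}$ in $X$. Hence $E_i \cong \PP^1 \times \PP^{n-2}$, and $-E_i|_{E_i}$ has bidegree $(1,1)$. Since $\zeta \cdot \sigma_i = \alpha_i - 1$, the class $L|_{E_i}$ has bidegree $(\alpha_i - 1 + \lambda, \lambda)$, which is ample.

Finally, $\tilde{R}_i$ is the blow-up of $R_i$ along $\sigma_i$. The $q-1$ divisors that cut out $\sigma_i$ give a closed embedding $\tilde{R}_i \subset R_i \times \PP^{q-2}$, under which the hyperplane class of $\PP^{q-2}$ restricts to $\eta - E_i$. (If $q=2$, then $\tilde{R}_i \cong R_i$ and this class is zero.) We have
\[ L|_{\tilde{R}_i} = (1-\lambda)\Big(\eta + \frac{\alpha_i}{1-\lambda}F\Big) + \lambda(\eta - E_i). \]
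As $\alpha_i/(1-\lambda) > 1$, this is the restriction of an ample class on $R_i \times \PP^{q-2}$.
\end{proof}

\begin{lem}\label{null} Under $(\dagger)$, for each $1 \leq p \leq q$ there is a nonzero effective $p$-cycle on $X$ that is homologous to zero.
\end{lem}
\begin{proof} Put $R_i' = f^{-1}(\ell_i)$. Since $f$ is a fibre bundle, the Poincar\'e dual of the $q$-cycle
\[ Z = \sum_i (m_iR_i + m_i'R_i') \]
is the pullback of the Poincar\'e dual of the cycle in (a). Thus $[Z] = 0$ in $H_{2q}(X, \QQ)$, and so $\zeta^j \cap [Z] = 0$ for every $j$.

Let $1 \leq j \leq q-1$. The class $\zeta^j \cap [R_i']$ is represented by a nonzero effective $\QQ$-cycle, because $\zeta$ is ample on $R_i'$. On $R_i$ we have
\[ \zeta^j = \eta^j + j\alpha_i\,\eta^{j-1}F. \]
Here $\eta^j$ is the class of the intersection of $j$ of the divisors that cut out $\sigma_i$, and $\eta^{j-1}F$ is the class of a linear subspace of a fibre. Hence $\zeta^j \cap [Z]$ is represented by a nonzero effective $\QQ$-cycle of dimension $q-j$. Taking positive multiples clears denominators and removes any torsion.
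\end{proof}

We now turn to the degrees $p>q$, where we have to construct forms. After fixing a Hermitian metric, we regard a real $(p,p)$-form as a continuous function on the Grassmann bundle of complex $p$-planes. We will use two elementary observations several times.

\begin{lem}\label{tools} The following hold.
\begin{enumerate}
\item Let $u, v$ be continuous real functions on a compact space, with $v \geq 0$ everywhere and $u>0$ on $\{v=0\}$. Then $u + cv > 0$ for all $c \gg 0$.
\item Let $A$ be a compact reduced analytic subset of a complex manifold. There is a smooth function $\rho_A$, supported in any given neighbourhood of $A$, such that $dd^c\rho_A$ is semipositive at every point of $A$ and has kernel $T_xA$ at every smooth point $x$ of $A$.
\end{enumerate}
\end{lem}
\begin{proof} For the first claim, $v$ has a positive lower bound on the compact set $\{u \leq 0\}$. For the second, cover $A$ by finitely many small open sets $O_a$ on which its ideal has generators $h_{ab}$. Choose smooth functions $\chi_a \geq 0$ with compact support in $O_a$ and with positive sum on $A$. Put $\rho_A = \sum \chi_a |h_{ab}|^2$. At a point of $A$, the form $dd^c\rho_A$ is a positive multiple of $\sum \chi_a \sqrt{-1}\, dh_{ab} \wedge d\overline{h}_{ab}$.
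\end{proof}

In particular, suppose that a $\QQ$-line bundle is ample on a disjoint union $A$ of compact submanifolds. Then its first Chern class has a smooth representative that is positive, in all ambient directions, at every point of $A$. Indeed, we extend a metric of positive curvature from $A$, and add a large multiple of $dd^c\rho_A$ to its curvature form.

\begin{lem}\label{base} Under $(\dagger)$, the variety $T$ is $j$-K\"ahler for every $2 \leq j \leq t$.
\end{lem}
\begin{proof} The class $c_1(\VV) + qN$ has degree $q\beta_i > 0$ on $\ell_i$. Hence there is a closed real $(1,1)$-form $\theta$ on $T$ that is positive at all points of $P_1 \cup \cdots \cup P_r$. Similarly, $\det \VV$ has degree $qc_i - 1 \neq 0$ on $C_i$. Using it or its dual, we get a closed real $(1,1)$-form $\omega_i$ on $T$ that is positive at all points of $C_i$. Choose $\rho_{C_i}$ to vanish near all the other positive-dimensional fibres of $g$.

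At a point of $C_i$, the form $dd^c\rho_{C_i}$ is semipositive with one-dimensional kernel, so it is nonzero on each $j$-plane. Therefore $dd^c\rho_{C_i} \wedge \omega_i^{j-1}$ is transverse along $C_i$. For $c \gg 0$, the closed form
\[ \Theta = \theta^j + c \sum_i dd^c\rho_{C_i} \wedge \omega_i^{j-1} \]
is then transverse along every $C_i$ and every $P_i$.

Let $\omega_0$ be the pullback to $T$ of a Fubini--Study form on $\overline{T}$. It is semipositive everywhere, and positive away from the $C_i$ and the $P_i$. By Lemma \ref{tools}, the closed form $\Theta + c'\omega_0^j$ is transverse on all of $T$ for $c' \gg 0$.
\end{proof}

To pass from $T$ to $X$, we iterate the familiar device of adding a large form from the base, which Michelsohn \cite{Mic} used for balanced metrics on fibrations over curves.

\begin{lem}\label{total} Under $(\dagger)$, the variety $X$ is $p$-K\"ahler for every $q < p \leq n$.
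\end{lem}
\begin{proof} Let $\xi$ be a curvature form of $\OO_X(1)$ that is positive on the fibres of $f$. If $W$ is a $p$-plane tangent to $X$, then $\dim df(W)$ lies between $j_0 = p-q+1$ and $j_1 = \min(p,t)$. Note that $j_0 \geq 2$. For $j_0 \leq j \leq j_1$, Lemma \ref{base} gives a closed transverse $(j,j)$-form $\Omega_j$ on $T$, and we set
\[ \Theta_j = f^{\star}\Omega_j \wedge \xi^{p-j}. \]
If $\dim df(W) < j$, then $\Theta_j|_W = 0$. If $\dim df(W) = j$, then $\Theta_j|_W$ is the product of the volume form $\Omega_j$ on $df(W)$ and the volume form $\xi^{p-j}$ on $W \cap \ker df$, so it is positive.

Let $G_j$ be the compact set of $p$-planes with $\dim df(W) \leq j$. The form $\Theta_{j_0}$ is positive on $G_{j_0}$. If a closed form is positive on $G_{j-1}$, then by Lemma \ref{tools} adding a large multiple of $\Theta_j$ makes it positive on $G_j$. We end with a closed form that is positive on $G_{j_1}$, which is the set of all $p$-planes.
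\end{proof}

Lemmas \ref{proj}, \ref{null} and \ref{total} prove the three parts of Theorem \ref{tech}. The number of curves to be blown up is $r$.

\section{Counterexamples to Andreatta's Conjecture}

To prove Theorem \ref{main}, we need $(\dagger)$ with $t=3$ and $r=1$. Small resolutions of nodal threefolds are a classical source of non-projective manifolds; see \cite{Wer}. We need one in which the relation between two exceptional curves has a prescribed coefficient.

\begin{lem}\label{three} For every $q \geq 2$ there are a smooth complete threefold $T$, a birational morphism $g: T \to \overline{T}$ to a projective variety, and a divisor $\tilde{D}$ on $T$ with the following properties. The morphism $g$ is an isomorphism away from two points, over which its fibres $C$ and $P$ are smooth rational curves with normal bundle $\OO(-1)^{\oplus 2}$. Moreover,
\[ \tilde{D} \cdot C = 1, \qquad \tilde{D} \cdot P = -q, \qquad q[C] + [P] = 0 \ \text{ in } H_2(T, \QQ). \]
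\end{lem}
\begin{proof} Let $\Gamma$ be a smooth curve of bidegree $(1, q+1)$ on a smooth quadric $Q \subset \PP^3$. Since $q+1 \geq 3$, the only forms of degree at most $2$ that vanish on $\Gamma$ are the multiples of the equation of $Q$. Let $D \subset \PP^4$ be the cone over $\Gamma$, with vertex $v$. Let $V$ be a general hypersurface of degree $e \gg 0$ containing $D$.

We first describe the singularities of $V$. By Bertini's Theorem they lie on $D$. The sheaf $\mathcal{I}_D(e)$ is globally generated, so the leading term of the equation of $V$ at $v$ is a nonzero multiple of the equation of $Q$. Thus $v$ is a node. On the smooth surface $D^\circ = D \setminus \{v\}$, the singular points of $V$ are the zeros of the section that its equation induces in the rank $2$ bundle $(\mathcal{I}_D/\mathcal{I}_D^2)(e)$. Such sections generate the bundle, so a general one has finitely many zeros, all of them simple. At a simple zero there are local coordinates in which $D = \{z_1=z_2=0\}$ and $V = \{z_1z_3 + z_2z_4 = 0\}$, so we again have a node.

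There is at least one node on $D^\circ$. Indeed, for $e \gg 0$ we can prescribe the $2$-jet of a section of $\mathcal{I}_D(e)$ at a given point of $D^\circ$, so some member of the linear system has a simple zero there. A simple zero persists under small perturbations, and a nonempty Euclidean open subset of the linear system contains general members. Fix a node $x \in D^\circ$ of $V$.

Let $\overline{T}$ be the blow-up of $V$ at all nodes other than $x$ and $v$. It is projective, and its only singularities are these two nodes. Each has two small resolutions, obtained by blowing up the node and contracting either ruling of the exceptional quadric $G$. The strict transform $\hat{D}$ of $D$ meets $G$ in the projectivised tangent cone of $D$. Suppose that $\hat{D}$ has degree $a$ on the contracted ruling and degree $b$ on the other. The strict transform of $D$ in the small resolution then pulls back to $\hat{D} + aG$, so it has degree $b-a$ on the exceptional curve. We have $\{a,b\} = \{0,1\}$ at $x$, and $\{a,b\} = \{1, q+1\}$ at $v$.

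We may therefore choose a small resolution $g: T \to \overline{T}$, with curves $C$ over $x$ and $P$ over $v$, so that the strict transform $\tilde{D}$ of $D$ satisfies $\tilde{D} \cdot C = 1$ and $\tilde{D} \cdot P = -q$. Over a Zariski neighbourhood of $x$ this is $\mathrm{Proj} \bigoplus_{j \geq 0} \OO_V(jD)$, and over one of $v$ it is $\mathrm{Proj} \bigoplus_{j \geq 0} \OO_V(-jD)$. Hence $T$ is a complete algebraic variety.

It remains to prove the homological relation. We use the Lefschetz theorem for quasi-projective varieties: if $U \subset \PP^m$ is a smooth connected locally closed subvariety of dimension $d$ and $H$ is a general hyperplane, then the pair $(U, U \cap H)$ is $(d-1)$-connected; see Part II, Section 1.2 of \cite{GM}. For $e \gg 0$, the system $|\mathcal{I}_D(e)|$ embeds $U = \PP^4 \setminus D$, and $V \setminus D$ is a general hyperplane section. As $D$ has codimension $2$ in $\PP^4$, we get
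\[ H^2(V \setminus D, \QQ) \cong H^2(\PP^4 \setminus D, \QQ) \cong H^2(\PP^4, \QQ). \]
Now $V \setminus D$ is also an open subset of $T$, and the kernel of $H^2(T, \QQ) \to H^2(V \setminus D, \QQ)$ is spanned by the divisors in its complement. So $H^2(T, \QQ)$ is spanned by the hyperplane class, the exceptional quadrics over the other nodes, and $\tilde{D}$. All of these except $\tilde{D}$ have degree $0$ on both $C$ and $P$, and $\tilde{D} \cdot (qC + P) = 0$. Hence $q[C] + [P] = 0$.
\end{proof}

\begin{thm}[cf. Theorem \ref{main}]\label{mainproof} For every $n \geq 4$ there is a smooth complete variety $X$ of dimension $n$ whose blow-up along one smooth rational curve is projective, and which contains a nonzero effective $p$-cycle homologous to zero for every $1 \leq p \leq n-2$.
\end{thm}
\begin{proof} Put $q = n-2$, and take $T$ as in Lemma \ref{three}. With $C_1 = C$ and $P_1 = \ell_1 = P$, condition (a) of $(\dagger)$ holds. We construct $\VV$ as an extension that splits on $C$ and is balanced on $P$.

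Let $A$ be an ample line bundle on $\overline{T}$, and put $B = \OO_T(\tilde{D}) \otimes g^{\star}A^{\otimes k}$ with $k \gg 0$. Then $B|_C \cong \OO(1)$ and $B|_P \cong \OO(-q)$. The fibres of $g$ have dimension at most $1$, so $R^2g_{\star}$ vanishes on coherent sheaves. By Serre vanishing and the Leray spectral sequence, $H^2(T, B \otimes \mathcal{I}_P) = 0$. Hence the restriction map
\[ H^1(T, B) \to H^1(P, \OO(-q)) \]
is surjective.

On $P \cong \PP^1$, the kernel of the evaluation map $\OO^{\oplus q} \to \OO(q-1)$ is $\OO(-1)^{\oplus (q-1)}$. Twisting gives an exact sequence
\[ 0 \to \OO(-q)^{\oplus (q-1)} \to \OO(1-q)^{\oplus q} \to \OO \to 0. \]
By the surjectivity above, it is the restriction to $P$ of an extension
\[ 0 \to B^{\oplus (q-1)} \to \VV \to \OO_T \to 0 \]
on $T$. The restriction of this extension to $C$ splits, since $H^1(\PP^1, \OO(1)) = 0$. Thus
\[ \VV|_C \cong \OO \oplus \OO(1)^{\oplus (q-1)}, \qquad \VV|_P \cong \OO(1-q)^{\oplus q}, \]
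so that $c_1 = 1$ and $d_1 = 1-q$ in the notation of $(\dagger)$. Take $N = -(1 - \frac{1}{2q})\tilde{D}$. Then
\[ \alpha_1 = 1 - \Big(1 - \frac{1}{2q}\Big) = \frac{1}{2q} > 0, \qquad \beta_1 = 1 - q + q\Big(1 - \frac{1}{2q}\Big) = \frac{1}{2} > 0. \]
So $(\dagger)$ holds with $r=1$. The variety $X = \PP(\VV)$ has dimension $q+2 = n$, and Lemmas \ref{proj} and \ref{null} apply to it.
\end{proof}

\begin{cor}[cf. Corollary \ref{answer}] For $1 \leq p \leq n$, Andreatta's conjecture holds in dimension $n$ and degree $p$ if and only if $p \in \{1, n-1, n\}$.
\end{cor}
\begin{proof} If $2 \leq p \leq n-2$, then the centre in Theorem \ref{mainproof} has dimension $1 < p$. A closed transverse $(p,p)$-form on $X$ would have positive integral over an effective cycle homologous to zero, which is impossible.

For $p = 1$, the centres are points. Then $X$ is K\"ahler by \cite{Miy}, or by the case $p=0$ of Theorem \ref{monoproof} below. For $p = n-1$, every Moishezon manifold is balanced by \cite{AB3}. For $p=n$, any volume form will do.
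\end{proof}

\begin{rmk} The conjecture cannot be saved by weakening closedness to $\partial\overline{\partial}$-closedness. Moishezon manifolds satisfy the $\partial\overline{\partial}$-lemma \cite{DGMS}, so the currents of integration over our cycles are $\partial\overline{\partial}$-exact. Hence the variety in Theorem \ref{mainproof} has no $\partial\overline{\partial}$-closed transverse $(p,p)$-form for $1 \leq p \leq n-2$.
\end{rmk}

\section{Existence of $p$-K\"ahler Forms}

We now determine what small centres do imply. The next proof adapts the gluing of potentials along a stratification used by Demailly and P\u{a}un in Section 3 of \cite{DP}. We replace the cone of positive $(1,1)$-forms by a larger cone that depends on a $p$-K\"ahler form. By convention, every manifold is $0$-K\"ahler, with form $1$.

\begin{thm}[cf. Theorem \ref{mono}]\label{monoproof} Let $X$ be a compact complex manifold of dimension $n > p \geq 0$. Suppose that $\pi: \tilde{X} \to X$ is a proper modification from a K\"ahler manifold, and that $\pi$ is an isomorphism over $X \setminus Z$, where $Z$ is analytic of dimension at most $p$. If $\Omega$ is a closed transverse $(p,p)$-form on $X$, then there is a closed real $(1,1)$-form $\alpha$ such that $\alpha \wedge \Omega$ is transverse. In particular, $X$ is $(p+1)$-K\"ahler.
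\end{thm}
\begin{proof} Call a real $(1,1)$-form $\alpha$ \emph{good} at a point if $\alpha \wedge \Omega$ is transverse there. This is an open, convex condition on $\alpha$.

Let $W$ be a $(p+1)$-plane and $a$ a $(1,0)$-covector. If $a|_W \neq 0$, then $\sqrt{-1}\, a \wedge \overline{a} \wedge \Omega$ is positive on $W$, because $\Omega$ is positive on the $p$-plane $W \cap \ker a$. If $a|_W = 0$, it vanishes on $W$. Hence, for a semipositive $(1,1)$-form $\gamma$, the form $\gamma \wedge \Omega$ is nonnegative on all $(p+1)$-planes, and $\gamma$ is good whenever its kernel has dimension at most $p$. In particular, positive forms are good, and a good form stays good when we add a semipositive one.

We first find a good potential away from $Z$. The pushforward of a K\"ahler form on $\tilde{X}$ is a closed current that dominates a Hermitian form and is smooth on $X \setminus Z$. Write it as $\theta + dd^c\varphi_0$, with $\theta$ smooth and closed. The function $\varphi_0$ is quasi-plurisubharmonic, hence bounded above, and it is smooth on $X \setminus Z$. By Lemma 2.1 of \cite{DP}, there is a quasi-plurisubharmonic function $\psi$ on $X$ that is smooth on $X \setminus Z$ and has logarithmic poles along $Z$. For small $\epsilon > 0$, the function $\varphi = \varphi_0 + \epsilon\psi$ tends to $-\infty$ along $Z$, and $\theta + dd^c\varphi$ is positive on $X \setminus Z$.

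Next we find a good potential near $Z$. Put $Z_0 = Z$ and $Z_{k+1} = \mathrm{Sing}(Z_k)$, all with reduced structure. We claim that for every $k$ there is a smooth function $u_k$ on $X$ such that $\theta + dd^cu_k$ is good at all points of $Z_k$. For large $k$ the set $Z_k$ is empty and there is nothing to prove. Suppose that we have $u_{k+1}$. On the compact set of $(p+1)$-planes in $T_xX$ with $x \in Z_k$, the form $dd^c\rho_{Z_k} \wedge \Omega$ is nonnegative. It can vanish only over $Z_{k+1}$, since at a smooth point of $Z_k$ the kernel of $dd^c\rho_{Z_k}$ has dimension at most $p$. By Lemma \ref{tools}, we may take $u_k = u_{k+1} + c\rho_{Z_k}$ with $c \gg 0$. This proves the claim, and so $\theta + dd^cu_0$ is good on some open neighbourhood $O$ of $Z$.

Finally, we glue. After subtracting a constant from $u_0$, we have $u_0 < \varphi - 1$ on the compact set $X \setminus O$. Let $M$ be a regularised maximum: a smooth convex function on $\mathbb{R}^2$, nondecreasing in each variable, with $M(a+c, b+c) = M(a,b) + c$, and equal to $\max(a,b)$ when $|a-b| \geq 1$. The function $w = M(\varphi, u_0)$ equals $u_0$ near $Z$ and equals $\varphi$ near $X \setminus O$. So $w$ is smooth on $X$, and $\alpha = \theta + dd^cw$ is good along $Z$ and on $X \setminus O$. At a point of $O \setminus Z$ we have
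\[ \alpha = s(\theta + dd^c\varphi) + (1-s)(\theta + dd^cu_0) + \gamma \]
with $0 \leq s \leq 1$ and $\gamma$ semipositive. Hence $\alpha$ is good there as well.
\end{proof}

To realise all the sets of degrees allowed by this theorem, we need $(\dagger)$ for arbitrary $t$. We use a cyclic version of Hironaka's construction, in which a curve crosses a subvariety of codimension $2$. The local geometry at a crossing is that of Kawamata's examples of flips \cite{Kaw}. Earlier variants of Hironaka's example in the $p$-K\"ahler setting appear in \cite{AB2}, and non-projective flips appear in Example 2 of \cite{And}.

\begin{lem}\label{cycle} For all $t \geq 3$ and $q \geq 2$, there are data satisfying $(\dagger)$ with $r = q$, with $T$ rational, and with $\VV$ a direct sum of line bundles.
\end{lem}
\begin{proof} Let $Y = \PP^2 \times \PP^{t-2}$. Choose distinct points $x_1, \ldots, x_q \in \PP^2$, no three of them collinear, and distinct points $y_1, \ldots, y_q \in \PP^{t-2}$. With indices taken modulo $q$, put
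\[ W_i = \{x_i\} \times \PP^{t-2}, \qquad U_i = \overline{x_ix_{i+1}} \times \{y_i\}. \]
The only intersections among these subvarieties are the $2q$ points $W_i \cap U_i$ and $U_i \cap W_{i+1}$. Let $\overline{T}$ be the blow-up of $Y$ along their reduced union $S$.

At a crossing there are local coordinates $u, w, z_1, \ldots, z_{t-2}$ with $W = \{u=w=0\}$ and $U = \{w = z_1 = \cdots = z_{t-2} = 0\}$. The ideal of $S$ is $(w, uz_1, \ldots, uz_{t-2})$. The fibre of $\overline{T}$ over the crossing is $\PP^{t-2}$, which is not a divisor. The charts of the blow-up in which some $uz_j$ generates the ideal are smooth. In the remaining chart, with $s_j = uz_j/w$, the blow-up is given by
\[ \mathrm{rank} \begin{pmatrix} u & s_1 & \cdots & s_{t-2} \\ w & z_1 & \cdots & z_{t-2} \end{pmatrix} \leq 1. \]
The exceptional divisor over $W$ is the locus where the first column vanishes, and the one over $U$ is the locus where the second row vanishes.

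This cone has two small resolutions. Recording the column space gives the total space of $\OO(-1)^{\oplus (t-1)}$ over $\PP^1$. There, the divisors over $W$ and $U$ have degrees $-1$ and $1$ on the zero section. Recording the row space gives the total space of $\OO(-1)^{\oplus 2}$ over $\PP^{t-2}$. There, they have degrees $1$ and $-1$ on a line in the zero section. Let $g: T \to \overline{T}$ be the first resolution over each point $W_i \cap U_i$, with fibre $C_i$, and the second over each point $U_i \cap W_{i+1}$, with fibre $P_i$. As in Lemma \ref{three}, these resolutions are algebraic, so $T$ is a smooth complete rational variety.

Write $E_{W_i}$ and $E_{U_i}$ for the exceptional divisors of $T \to Y$. The divisor $\sum (a_iE_{W_i} + b_iE_{U_i})$ has degree
\[ b_i - a_i \ \text{ on } C_i, \qquad a_{i+1} - b_i \ \text{ on } \ell_i. \]
These $2q$ numbers add up to zero. Since $S$ has codimension at least $2$, the group $H^2(T, \QQ)$ is spanned by $H^2(Y, \QQ)$ and the exceptional divisors. Hence $\sum ([C_i] + [\ell_i]) = 0$, which is (a).

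Conversely, every list of $2q$ integers with sum zero is the list of degrees of such a divisor, and likewise for rational numbers and $\QQ$-divisors. We may thus choose divisors $B_1, \ldots, B_q$ and a $\QQ$-divisor $N$ with
\[ B_j \cdot C_i = \delta_{i1} - \delta_{ij}, \qquad B_j \cdot \ell_i = 0, \qquad N \cdot C_i = \frac{1}{2q} - \delta_{i1}, \qquad N \cdot \ell_i = \frac{1}{2q}. \]
Put $\VV = \bigoplus_j \OO_T(B_j)$. Then (b) and (c) hold with $c_i = \delta_{i1}$, $d_i = 0$ and $\alpha_i = \beta_i = 1/(2q)$.
\end{proof}

\begin{cor}[cf. Corollary \ref{class}] Suppose that a compact complex manifold $X$ of dimension $n \geq 3$ becomes K\"ahler after finitely many blow-ups along points and smooth curves. Then there is an integer $0 \leq q \leq n-2$ such that, for $1 \leq p \leq n$, the manifold $X$ is $p$-K\"ahler if and only if $p > q$. Every such $q$ occurs for a smooth complete rational variety that becomes projective after blowing up disjoint smooth rational curves.
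\end{cor}
\begin{proof} The composite of the blow-ups is an isomorphism outside an analytic subset of $X$ of dimension at most $1$. By Theorem \ref{monoproof}, if $X$ is $p$-K\"ahler for some $p \geq 1$, then it is so in all higher degrees. By \cite{AB3}, it is $(n-1)$-K\"ahler. This proves the first assertion.

For $q=0$ we take $\PP^n$. For $2 \leq q \leq n-2$, we apply Lemma \ref{cycle} with $t = n-q+1$, and Theorem \ref{tech} shows that $\PP(\VV)$ has the required properties.

For $q=1$, we use the base $T$ given by Lemma \ref{cycle} for $t = n$ and a bundle of rank $2$. It is not K\"ahler by (a), and it is $p$-K\"ahler for $p \geq 2$ by Lemma \ref{base}. The section of $\PP(\VV) \to T$ defined by the quotient $\OO_T(B_1)$ contains $\sigma_1$ and misses $\sigma_2$. Its strict transform in the projective variety of Lemma \ref{proj} is the blow-up of $T$ along $C_1$, which is therefore projective.
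\end{proof}

\end{document}
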